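\documentclass{article}

\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{conjecture}[lemma]{Conjecture}

\def\pf{\noindent {\bf Proof~~}}
\def\endpf{\hfill\rule{2mm}{2mm}\par\bigskip}

\title{Every longest circuit of a $3$-connected graph with\\ logarithmic minimum degree has a chord}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove Thomassen's chord conjecture for all $3$-connected graphs whose minimum degree is at least a constant times the logarithm of their maximum degree. We also extend his theorem on cubic graphs to all $2$-connected $d$-regular graphs with $d\geq 11$.
\end{abstract}

Graphs in this paper are finite and simple, and a circuit is a cycle without repeated vertices. We study the following problem from 1976:

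\begin{conjecture}[Thomassen]\label{conj}
In a $3$-connected graph, no longest circuit is chordless.
\end{conjecture}

The conjecture is still open~\cite{DZ26}. It holds under various topological hypotheses~\cite{KNZ07,LZ03,Zha87}, and Birmel\'e~\cite{Bir08} proved it for graphs without a $K_{3,3}$ minor, which include the planar graphs. Thomassen proved it for cubic graphs~\cite{Tho97}, and later for $2$-connected cubic graphs~\cite{Tho18}. The latter paper also shows that {\em some} longest circuit has a chord in every $3$-connected graph of minimum degree at least four. Harvey~\cite{Har17} proved the conjecture for graphs on $n$ vertices whose minimum degree exceeds a constant times $\sqrt n$, and conjectured that $2$-connectedness and minimum degree three always suffice. Wu and Zhang~\cite{WZ25} settled the case of circumference at least $n-\sqrt n$. To our knowledge, neither a minimum degree condition of order less than $\sqrt n$ nor the case of $d$-regular graphs, for any fixed $d\geq 4$, appears in the literature.
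\medskip

We write $\delta$ and $\Delta$ for the minimum and maximum degree of a graph $G$. Logarithms are natural. Undefined terms, and the theorems of Hall, K\"onig and Menger, can be found in~\cite{Die05}.

Our main result lowers the degree requirement from $\sqrt n$ to $\log\Delta$, which is at most $\log n$:

\begin{theorem}\label{main}
Let $G$ be a $3$-connected graph and let $k=\lceil 10^{10}\log\Delta\rceil$. If $\delta\geq k+2$, then every longest circuit $C$ of $G$ has a vertex with fewer than $k$ neighbours outside $C$. In particular, $C$ has a chord.
\end{theorem}

We have not tried to optimise the constant. When the degrees are closer to each other, a second argument gives small constants and needs only $2$-connectedness:

\begin{theorem}\label{second}
Let $G$ be a $2$-connected graph with $\delta\geq 4$, and let $\sigma=\sum_{j=4}^{\delta}(1-3/j)$. Then every longest circuit $C$ of $G$ has a vertex with fewer than $1+4(\Delta-3)/\sigma$ neighbours outside $C$. In particular, $C$ has a chord if $\Delta\leq 3+\sigma(\delta-3)/4$.
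\end{theorem}

The last bound is asymptotic to $\delta^2/4$. Since $\sigma\geq 4$ for $\delta\geq 11$, and $\sigma\geq \frac45(\delta-3)$ for $\delta\geq 40$, we obtain:

\begin{corollary}
Let $G$ be $2$-connected and $d$-regular. If $d\geq 11$, then every longest circuit of $G$ has a chord. If $d\geq 40$, then every longest circuit has a vertex incident with at least $d-7$ chords.
\end{corollary}

These results do not settle Conjecture~\ref{conj}. In particular, they leave open the regular graphs of degrees $4$ to $10$.
\medskip

The method builds on Thomassen's proof for cubic graphs~\cite{Tho97}, which combines an independent transversal given by the Fleischner--Stiebitz theorem~\cite{FS92} with Thomason's parity argument~\cite{Tho78}. The use of the local lemma to find independent dominating sets comes from~\cite{Tho98}. A logarithmic degree condition also occurs in the work of Bondy and Jackson~\cite{BJ98} on uniquely Hamiltonian graphs.

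The new difficulty is that a component of $G\setminus C$ may have only two or three vertices of attachment, however large $\delta$ is. It is then too much to ask for an independent set meeting the attachments of every component. We use such components to correct parities instead, and their long paths pay for the vertices of $C$ that are lost. We rely on the following two theorems.

\begin{theorem}[Cameron and Thomassen~\cite{CT20}]\label{parity}
Let $e$ be an edge of a connected graph which has a vertex of odd degree. Then the number of circuits containing $e$ and all the vertices of odd degree is even.
\end{theorem}

\begin{theorem}[Erd\H{o}s and Gallai~\cite{EG59}]\label{EG}
Let $s,s'$ be distinct vertices of a $2$-connected graph in which all other vertices have degree at least $d$. Then some path from $s$ to $s'$ has at least $d$ edges.
\end{theorem}

From now on, $G$ is a $2$-connected graph with $\delta\geq 4$, and $C$ is a longest circuit of $G$. Thus $|C|\geq\delta+1\geq 5$. We orient $C$ and write $v^+$ for the successor of $v$. An {\em arc} is a subpath of $C$.

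A {\em component} means a connected component $H$ of $G\setminus C$, and $N(H)$ is its set of vertices of attachment on $C$. An {\em $H$-path} joins two distinct vertices of $N(H)$ and has a nonempty interior contained in $H$. Its {\em weight} is its number of inner vertices. A set $A\subseteq N(H)$ with $|A|\geq 2$ is {\em $s$-linked} (in $H$) if any two of its vertices are joined by an $H$-path of weight at least $s$.

\begin{lemma}\label{easy}
Let $H$ be a component, and let $Y\subseteq N(H)$ be a possibly empty set which can be matched into $V(H)$.
\begin{description}
\item[i)] If an $H$-path has weight $s$, then both arcs between its ends have at least $s$ inner vertices. In particular, $N(H)$ contains no two consecutive vertices of $C$.
\item[ii)] If $|H|\geq 2$, then $Y$ is contained in a $2$-linked set.
\item[iii)] If $G$ is $3$-connected and $|H|\geq 4$, then $Y$ is contained in a $2$-linked set $A$ with $|A|\geq 3$, such that $A$ is $(\delta-2)$-linked if $|A|=3$.
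\end{description}
\end{lemma}

\pf
Part i) holds because $C$ is longest.

Using augmenting paths, we find a maximum matching $M$ between $V(C)$ and $V(H)$ which covers $Y$. Let $A$ be the set of its ends on $C$. Any two vertices of $A$ have distinct partners in the connected graph $H$, so they are joined by an $H$-path of weight at least two. By K\"onig's theorem, some set $S$, consisting of one end of each edge of $M$, meets all edges between $C$ and $H$. It separates $H\setminus S$ from $C\setminus S$. Hence $|A|=|S|\geq 2$ in case ii), and $|A|\geq 3$ in case iii).

Suppose that $|A|=3$ in case iii). Let $H_0$ be a connected component of $H\setminus S$, and let $s,s'\in S$ be distinct. All neighbours of $H_0$ lie in $S$. By Menger's theorem, each vertex of $H_0$ is joined to the three vertices of $S$ by internally disjoint paths through $H_0$. Therefore $G[V(H_0)\cup\{s,s'\}]+ss'$ is $2$-connected, and the vertices of $H_0$ have degree at least $\delta-1$ in it. Theorem~\ref{EG} gives a path from $s$ to $s'$ with at least $\delta-2$ inner vertices, all in $H_0$. If an end of this path is not on $C$, we extend the path by the edge of $M$ at that end. This gives the required $H$-path for each pair of vertices of $A$.
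\endpf

The next lemma is a weighted form of a known fact on independent transversals in graphs of maximum degree two; see~\cite{AHHS15}.

\begin{lemma}\label{transversal}
Let $\Gamma$ be a subgraph of a circuit, and let $V_1,\ldots,V_m$ be a partition of $V(\Gamma)$ into nonempty sets. Give each vertex of $V_i$ the mass $1/|V_i|$. If every path of $\Gamma$ with at most three vertices has mass at most $1$, then $\Gamma$ has an independent set containing exactly one vertex of each $V_i$.
\end{lemma}

\pf
For a graph $F$, let $\eta(F)$ be two plus the topological connectivity of its complex of independent sets. The topological Hall theorem~\cite{AH00,Mes01} gives the required set provided that $\eta(\Gamma_I)\geq|I|$ for every nonempty $I\subseteq\{1,\ldots,m\}$, where $\Gamma_I$ is induced by $\bigcup_{i\in I}V_i$. The parameter $\eta$ is superadditive on disjoint unions of graphs. It is at least $\lceil n/3\rceil$ for a path on $n$ vertices, and at least $\lfloor n/3\rfloor$ for a circuit on $n$ vertices~\cite{Koz99}.

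The mass of $\Gamma_I$ is $|I|$. A path of $\Gamma$ on $n$ vertices has mass at most $\lceil n/3\rceil$, which settles the case where $\Gamma_I$ is a disjoint union of paths. If $\Gamma_I$ is a circuit on $n$ vertices, averaging over consecutive triples gives $|I|\leq n/3$, and so $|I|\leq\lfloor n/3\rfloor$.
\endpf

Both theorems will be proved by constructing a {\em configuration}, which consists of:
\begin{itemize}
\item two sets $P\subseteq Z\subseteq V(C)$;
\item a family $\mathcal B$ of components, each having a vertex of attachment in $P$;
\item a $2$-linked set $A_H\subseteq N(H)$ for each $H$ in some second family of components, which may overlap $\mathcal B$.
\end{itemize}
We put $W=\bigcup_{H\in\mathcal B}N(H)$. Consider the graph on $\bigcup_H A_H$ in which two vertices are adjacent when they lie in a common set $A_H$. The vertex sets of its connected components are the {\em clusters}. A vertex of $C$ is {\em deep} if it is not in $W$ and every set $A_H$ containing it is $6$-linked in $H$.

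\begin{lemma}\label{key}
No configuration has all three of the following properties.
\begin{description}
\item[i)] Every vertex of $C$ outside $W\cup Z$ lies in a cluster, and every cluster of odd size meets $W\cup Z$.
\item[ii)] No vertex of $P$ is consecutive on $C$ with a vertex of $Z$.
\item[iii)] Every arc with at least two vertices, all in $Z$, has at most three vertices, and one of the two vertices next to it on $C$ is deep.
\end{description}
\end{lemma}

\pf
Suppose that such a configuration exists. By iii), $Z\neq V(C)$.

We first choose sets $B_H\subseteq A_H$ of even size such that every vertex of $C$ outside $W\cup Z$ lies in an odd number of them. In each cluster $K$, take the set $K\setminus(W\cup Z)$. If its size is odd, add one vertex of $K\cap(W\cup Z)$, which exists by i). Pair up the resulting vertices, and join each pair by a path in the graph defining the clusters. Assign each step of these paths to a set $A_H$ containing both its ends. Let $B_H$ be the symmetric difference of the steps assigned to $A_H$. Finally, replace $B_H$ by the empty set for every $H\in\mathcal B$. This last change affects only vertices of $W$.

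We build an auxiliary graph $G^*$ from the circuit $C$ as follows.
\begin{itemize}
\item For each nonempty $B_H$, add a new vertex $x_H$ adjacent to all of $B_H$.
\item For each $H\in\mathcal B$, fix a {\em root} $\rho(H)\in N(H)\cap P$.
\item For each $u\in W\setminus Z$ whose degree is still even, choose $H(u)\in\mathcal B$ with $u\in N(H(u))$. Add the edge $u\,\rho(H(u))$, which we call a {\em spoke}.
\end{itemize}
The graph $G^*$ is connected, and it is simple by Lemma~\ref{easy}~i). All vertices of $V(C)\setminus Z$ have odd degree in $G^*$, and all the vertices $x_H$ have even degree. Let $\mathcal D$ be the set of circuits of $G^*$, other than $C$, which contain $V(C)\setminus Z$. By Theorem~\ref{parity}, $\mathcal D$ is not empty.
\medskip

Let $D\in\mathcal D$. Suppose that $D$ contains $a$ spokes and $b$ vertices $x_H$, and that $A_H$ is $6$-linked for $b'$ of these vertices. A {\em gap} is an arc with at least one edge which meets $D$ exactly in its two ends and shares no edge with $D$. A vertex common to $C$ and $D$ is an end of as many gaps as it has incident edges in $E(D)\setminus E(C)$. Hence there are $a+b$ gaps. Their inner vertices are exactly the vertices of $C$ missed by $D$, and all of them lie in $Z$.

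By ii), both neighbours of a root on $C$ lie on $D$ and are not roots. So exactly $a$ gaps have a root as an end which is matched there with a spoke, and these gaps are single edges. By iii), each of the other $b$ gaps has at most three inner vertices, and has at most one unless it has a deep end. A deep vertex is incident with no spoke, and is adjacent to $x_H$ only if $A_H$ is $6$-linked. So at most $2b'$ gaps have a deep end. Therefore $D$ misses at most $b+4b'$ vertices of $C$.

We now turn $D$ into a circuit of $G$. Replace each passage through a vertex $x_H$ by an $H$-path of weight at least two, or at least six if $A_H$ is $6$-linked. This adds at least $2b+4b'$ vertices outside $C$. Next let $H\in\mathcal B$. The spokes of $D$ with $H(u)=H$ all end at $\rho(H)$, so there are at most two of them.
\begin{itemize}
\item If there is one, replace it by an $H$-path. The length increases.
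\item If there are two, say $u\rho(H)$ and $u'\rho(H)$, replace the path $u\,\rho(H)\,u'$ by an $H$-path from $u$ to $u'$. The length does not decrease.
\end{itemize}
Each component is used at most once, so the result is a circuit of $G$. If the first case occurs $a_1$ times, its length is at least
\[
|C|-(b+4b')+(2b+4b')+a_1=|C|+b+a_1 .
\]
Thus $b=a_1=0$. We have shown that every $D\in\mathcal D$ has vertex set $V(C)$ and has either no spoke or two spokes at each root.
\medskip

We finish with the minimality argument of~\cite{Tho97}. Choose $D\in\mathcal D$ with as few spokes as possible, and let $X\neq\emptyset$ be the set of roots at which $D$ has two spokes. The gaps of $D$ are exactly the edges of $C$ incident with $X$, so $D\setminus X=C\setminus X$. A vertex outside $Z$ is incident with at most one spoke, and hence is an end of at most one gap. Therefore $C\setminus X$ consists of $|X|$ paths, each with two distinct ends. These ends are precisely the vertices of odd degree in $C\cup D$.

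Let $e$ be an edge of $C$ incident with $X$. By Theorem~\ref{parity}, $C\cup D$ has a circuit $D'\neq C$ containing $e$ and the ends of all these paths. These $|X|$ paths are the connected components of $(C\cup D)\setminus X$, and $D'$ meets each of them. On the other hand, $D'\setminus X$ consists of at most $|X\cap V(D')|$ paths. So $D'$ contains $X$ and meets each path of $C\setminus X$ in a single subpath. This subpath contains both ends, so it is the whole path.

Hence $D'\in\mathcal D$. Its spokes are spokes of $D$, and it omits at least one of them because it contains $e$. This contradicts the choice of $D$.
\endpf

\noindent {\bf Proof of Theorem~\ref{main} :}

Suppose that every vertex of $C$ has at least $k$ neighbours outside $C$. Call a component $H$ {\em wide} if $|N(H)|\geq k$, and {\em narrow} otherwise. Let $\mathcal B$ be the family of wide components, let $W=\bigcup_{H\in\mathcal B}N(H)$, and let $U=V(C)\setminus W$. We shall choose the sets $A_H$, then $P$, and then $Z$, so as to contradict Lemma~\ref{key}.
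\medskip

Each vertex of $U$ has at least $k$ neighbours in narrow components. Each vertex of a narrow component has fewer than $k$ neighbours on $C$. By Hall's theorem, $U$ can be matched into the union of the narrow components. Since $\delta\geq k+2$, every narrow component $H$ has at least four vertices. Apply Lemma~\ref{easy}~iii) to the vertices matched into $H$, and call the resulting set $A_H$. Every vertex of $U$ now lies in a cluster, and every cluster has at least three vertices.

From each cluster of odd size contained in $U$ we form a {\em block}. If the cluster has three vertices, the block is the whole cluster, and we call the block and its vertices {\em small}. Otherwise the block consists of any five vertices of the cluster.

Every set $A_H$ meeting a small block is equal to that block, and so is $(\delta-2)$-linked. Hence small vertices are deep. Moreover, by Lemma~\ref{easy}~i), no two vertices of a small block are at distance two on $C$.
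\medskip

We next choose $P$. Two blocks are {\em close} if they are equal or contain vertices at distance at most two on $C$. A vertex {\em touches} a block if it is consecutive on $C$ with a vertex of that block. Define a graph $\Lambda$ on $V(C)$ by joining two distinct vertices if they are consecutive on $C$ or touch close blocks. A vertex touches at most $2$ blocks, a block is close to at most $21$ blocks, and a block is touched by at most $10$ vertices. So $\Lambda$ has maximum degree at most $422$, and its balls of radius two have fewer than $L=2\cdot10^5$ vertices.

Put $s=\lceil k/L\rceil$. For each wide component $H$, greedily choose a set $I_H$ of $s$ vertices of $N(H)$ at pairwise distance at least three in $\Lambda$. Mark each vertex of $C$ independently with probability $1/423$. Call a vertex {\em selected} if it is marked and none of its neighbours in $\Lambda$ is marked. Each vertex is selected with probability at least $1/(423e)>1/1200$, and these events are independent for the vertices of $I_H$.

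The event that $I_H$ has no selected vertex therefore has probability at most $e^{-s/1200}$. It is mutually independent of the corresponding events for all sets $I_{H'}$ at distance at least three from $I_H$ in $\Lambda$. There are at most $Ls\Delta$ remaining events, including itself. Since $s\leq\Delta$ and $s/1200\geq 40\log\Delta$, we have
\[
e\cdot Ls\Delta\cdot e^{-s/1200}\leq eL\Delta^{-38}<1 .
\]
By the Lov\'asz local lemma~\cite{AS16}, there is an outcome in which every $I_H$ has a selected vertex. Let $P$ be the set of selected vertices of $W$ in this outcome. Then $P$ is independent in $\Lambda$, is disjoint from the blocks, and meets $N(H)$ for every $H\in\mathcal B$.

Remove from the blocks all vertices which are consecutive with a vertex of $P$. We claim that:
\begin{description}
\item[(a)] every block loses at most two vertices, and a small block loses at most one;
\item[(b)] if a small block loses a vertex, then every block close to it loses at most one.
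\end{description}
Indeed, a block is touched by at most one vertex of $P$, and the two neighbours of that vertex on $C$ cannot lie in the same small block. This proves (a). If a block loses two vertices, then they are the two neighbours of some $w\in P$, and $w$ touches no other block. A small block close to it could only be touched by a second vertex of $P$, and that vertex would be adjacent to $w$ in $\Lambda$. This proves (b).
\medskip

A small block may now have only two vertices left, so we cannot insist on an independent transversal. We therefore {\em cut} certain edges of $C$, and allow both ends of a cut edge to be chosen. In what follows, removed small vertices are still called small. Let $M$ be a maximal matching among the edges of $C$ with two small ends. We cut:
\begin{itemize}
\item every edge of $C$ which shares exactly one end with an edge of $M$;
\item the edge $v^+v^{++}$, whenever $v$ is small and not covered by $M$, $v^+$ is not small, and $v^{++}$ is small.
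\end{itemize}
The edges of $M$ are uncut, and so is the edge $vv^+$ in the second rule. Hence:
\begin{description}
\item[(c)] every cut edge shares an end with an uncut edge whose other end is small.
\end{description}
By the maximality of $M$, an edge with two small ends is either in $M$ or cut. Both edges next to an edge of $M$ are cut. If $v$ and $v^{++}$ are small and $v^+$ is not, then $vv^+$ is cut when $M$ covers $v$, and $v^+v^{++}$ is cut otherwise. Hence:
\begin{description}
\item[(d)] an arc with at most three vertices and no cut edge is either a single edge of $M$ or contains at most one small vertex.
\end{description}

Let $\Gamma$ consist of the vertices remaining in the blocks and the uncut edges of $C$ between them. Its vertex set is partitioned by the reduced blocks. We check the hypothesis of Lemma~\ref{transversal}. By (a), small vertices have mass $1/3$ or $1/2$, and all other vertices have mass at most $1/3$. An edge of $M$ thus has mass at most $1$. By (d), any other path of $\Gamma$ with at most three vertices contains at most one small vertex. If that vertex has mass $1/2$, then the others have mass at most $1/4$ by (b). In every case the path has mass at most $1$.

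Let $Z_0$ be the independent transversal of $\Gamma$ given by Lemma~\ref{transversal}, and put $Z=Z_0\cup P$. Property i) of Lemma~\ref{key} holds because every odd cluster contained in $U$ meets $Z_0$. Property ii) holds because $P$ is independent in $\Lambda$ and its neighbours on $C$ were removed from the blocks.

Finally, consider an arc with at least two vertices, all in $Z$. It lies in $Z_0$, so all its edges are cut. By (c), no three consecutive edges are cut, so the arc has at most three vertices. Applying (c) to its first edge shows that one of the two vertices next to the arc is small, and hence deep. So iii) holds too, contradicting Lemma~\ref{key}.

Thus some vertex of $C$ has at most $k-1$ neighbours outside $C$. It is incident with at least $\delta-k-1\geq1$ chords.
\endpf

\noindent {\bf Proof of Theorem~\ref{second} :}

Put $r=1+4(\Delta-3)/\sigma$, and suppose that every vertex of $C$ has at least $r$ neighbours outside $C$.

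We choose components $H_1,H_2,\ldots$ greedily. A vertex is {\em covered} once it is a vertex of attachment of a chosen component. At each step we choose a component with the largest number of uncovered vertices of attachment, provided that this number is at least three. Let $O_i$ be the set of vertices first covered by $H_i$, so that $|O_i|\geq3$. Let $R$ be the set of vertices of $C$ which are never covered. All components attached to $R$ are unchosen, and each unchosen component has at most two vertices of attachment in $R$.

Call a component {\em trivial} if it has only one vertex. Let $R_1$ be the set of vertices of $R$ with at least two neighbours in nontrivial components, and let $R_2=R\setminus R_1$. Each vertex of $R_2$ is adjacent to at least $r-1$ trivial components.

A vertex outside $C$ has at most two neighbours in $R$. By Hall's theorem, $R_1$ can be matched into the union of the nontrivial components. For each nontrivial component $H$, Lemma~\ref{easy}~ii) gives a $2$-linked set $A_H$ containing the vertices matched into $H$. Every vertex of $R_1$ now lies in a cluster, and every odd cluster has at least three vertices.
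\medskip

We claim that we can choose pairwise disjoint sets of covered vertices as follows:
\begin{itemize}
\item for each $i$, three vertices of $O_i$;
\item for each $y\in R_2$, two vertices, each adjacent to a trivial component which is also adjacent to $y$.
\end{itemize}
By Hall's theorem, it suffices to meet these demands fractionally, with each covered vertex supplying at most one unit.

A vertex $u\in O_i$ gives $3/|O_i|$ to $O_i$, which meets the demand of $O_i$. It also gives
\[
\frac{1-3/|O_i|}{\Delta-3}
\]
to each unchosen trivial component adjacent to it. There are at most $\Delta-3$ such components, since $u$ has two neighbours along $C$ and one in $H_i$. So $u$ supplies at most one unit. Each unchosen trivial component passes half of what it receives to each of its at most two neighbours in $R_2$.

Let $t$ be an unchosen trivial component. It has at least $\delta$ neighbours, all on $C$. List them as $u_1,u_2,\ldots$, starting with those in $R$ and continuing in reverse order of the steps at which they were covered. For $j\geq3$, the vertex $u_j$ belongs to some $O_i$. Just before step $i$, the vertices $u_1,\ldots,u_j$ were all uncovered, so the greedy rule gives $|O_i|\geq j$. Thus $t$ receives at least $\sigma/(\Delta-3)$. Each $y\in R_2$ therefore receives at least
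\[
(r-1)\,\frac{\sigma}{2(\Delta-3)}=2,
\]
all of it from vertices that it is allowed to choose. This proves the claim.
\medskip

We now have the following pairwise disjoint triples of vertices of $C$:
\begin{itemize}
\item the three vertices chosen in each $O_i$;
\item each $y\in R_2$, together with the two vertices chosen for it;
\item any three vertices of each odd cluster contained in $R_1$.
\end{itemize}
Apply Lemma~\ref{transversal} to the subgraph of the circuit $C$ induced by their union. We obtain a set $Z$ which meets every triple and contains no two consecutive vertices of $C$. Put $P=Z$, and let $\mathcal B$ consist of all components with a vertex of attachment in $Z$.

Every $H_i$ belongs to $\mathcal B$, so all covered vertices lie in $W$. Each $y\in R_2$ either lies in $Z$ or shares a trivial component with a vertex of $Z$, so it lies in $W\cup Z$. Hence the vertices outside $W\cup Z$ belong to $R_1$, and so lie in clusters. An odd cluster either has a vertex outside $R_1$ or contains one of the triples. In both cases it meets $W\cup Z$.

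Property i) of Lemma~\ref{key} therefore holds. Properties ii) and iii) hold because $Z$ contains no two consecutive vertices. This contradiction shows that some vertex of $C$ has fewer than $r$ neighbours outside $C$. If $\Delta\leq3+\sigma(\delta-3)/4$, then $r\leq\delta-2$, and this vertex is incident with a chord.
\endpf

\end{document}
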